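\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\Hs}{\dot{H}^s}
\newcommand{\E}{\mathcal{E}}
\newcommand{\tow}{\rightharpoonup}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dhh}{\,{\rm d}h}
\newcommand{\step}[2]{\par\medskip\noindent{\it Step #1. #2}\ }

\title[A short proof of Global Compactness]
{A short proof of Global Compactness\\ for Palais-Smale sequences\\
in fractional Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Global Compactness theorem of
Palatucci and Pisante in $\Hs(\Om)$, for every $0<s<N/2$. Each bubble is found
by rescaling at one point where $|u|^{2^\ast}$ controls the energy density, and
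then applying Fatou's lemma. The proof uses no profile decomposition theorem,
no refined Sobolev inequality and no Brezis-Lieb lemma.
\end{abstract}

\subjclass[2020]{Primary 35J60, 35B33, 35R11, 46E35}
\keywords{Global compactness, Palais-Smale sequences, fractional Sobolev
spaces, critical Sobolev exponent, blow-up.}

\maketitle

\section{Introduction}

Struwe's Global Compactness theorem~\cite{Str84} says that a Palais-Smale
sequence for the Brezis-Nirenberg functional~\cite{BN83} can fail to be compact
in one way only: finitely many rescaled solutions of a limiting equation split
off from it. This description underlies much of the variational theory of
equations with critical growth. Palatucci and Pisante~\cite{PP15} extended it
to Sobolev spaces of any real order $0<s<N/2$. The purpose of this note is to
give an elementary proof of their result.

Let $N\geq1$, $0<s<N/2$ and $2^\ast=2N/(N-2s)$. All functions are real valued.
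The Hilbert space $\Hs(\R^N)$ is the completion of $C^\infty_0(\R^N)$ for the
norm
\[
\|u\|_{\Hs}^2=\int_{\R^N}|\xi|^{2s}|\hat u(\xi)|^2\,{\rm d}\xi .
\]
For an open set $A\subseteq\R^N$, we write $\Hs(A)$ for the closure of
$C^\infty_0(A)$ in this space. Fix $\lambda\in\R$ and a bounded domain $\Om$
with smooth boundary (class $C^1$ is enough). The critical points of
\[
\E(u)=\frac12\|u\|_{\Hs}^2-\frac\lambda2\int_\Om u^2\dx
-\frac1{2^\ast}\int_\Om|u|^{2^\ast}\dx,\qquad u\in\Hs(\Om),
\]
are the solutions of
\begin{equation}\label{pb}
(-\Delta)^su-\lambda u-|u|^{2^\ast-2}u=0\quad\text{in }(\Hs(\Om))'.
\tag{P$_\lambda$}
\end{equation}
The obstruction to compactness comes from the maps
\begin{equation}\label{scaling}
T_{x,\eta}u=\eta^{\frac{2s-N}{2}}\,u\Big(\frac{\cdot-x}{\eta}\Big),
\qquad x\in\R^N,\ \eta>0,
\end{equation}
which preserve the norms of $\Hs$ and $L^{2^\ast}$. Rescaling with $\eta\to0$
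leads to the problem
\begin{equation}\label{pb0}
(-\Delta)^su-|u|^{2^\ast-2}u=0\quad\text{in }(\Hs(\Om_0))', \tag{P$_0$}
\end{equation}
where $\Om_0$ is $\R^N$ or an open half-space. Its energy is
\[
\E^\ast(u)=\frac12\|u\|_{\Hs}^2-\frac1{2^\ast}\int_{\Om_0}|u|^{2^\ast}\dx,
\qquad u\in\Hs(\Om_0).
\]
The following is~\cite[Theorem~1.1]{PP15}.

\begin{theorem}\label{main}
Let $\{u_n\}\subset\Hs(\Om)$ satisfy $\E(u_n)\leq c$ and
\begin{equation}\label{ps}
d\E(u_n)\to0\quad\text{in }(\Hs(\Om))'.
\end{equation}
Then, along a subsequence, $u_n$ converges weakly in $\Hs(\Om)$ to a possibly
trivial solution $u^{(0)}$ of~\eqref{pb}. Moreover, there are an integer
$J\geq0$ and, for $1\leq j\leq J$, points $x^{(j)}_n\in\Om$, positive numbers
$\lambda^{(j)}_n\to0$ and a nontrivial solution $u^{(j)}\in\Hs(\Om^{(j)}_0)$
of~\eqref{pb0}, with $\Om_0^{(j)}$ equal to $\R^N$ or to a half-space, such
that, as $n\to\infty$,
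\begin{gather}
\big(\lambda^{(j)}_n\big)^{\frac{N-2s}2}
u_n\big(x^{(j)}_n+\lambda^{(j)}_n\,\cdot\,\big)\tow u^{(j)}
\quad\text{in }\Hs(\R^N),\label{weak}\\
u_n=u^{(0)}+\sum_{j=1}^J\big(\lambda^{(j)}_n\big)^{\frac{2s-N}2}
u^{(j)}\bigg(\frac{\cdot-x^{(j)}_n}{\lambda^{(j)}_n}\bigg)+o(1)
\quad\text{in }\Hs(\R^N),\label{dec}\\
\bigg|\log\frac{\lambda^{(i)}_n}{\lambda^{(j)}_n}\bigg|
+\frac{|x^{(i)}_n-x^{(j)}_n|}{\lambda^{(i)}_n}\to\infty
\quad\text{for }1\leq i,j\leq J,\ i\neq j,\label{sep}\\
\|u_n\|^2_{\Hs}=\sum_{j=0}^J\|u^{(j)}\|^2_{\Hs}+o(1),\label{norms}\\
\E(u_n)=\E(u^{(0)})+\sum_{j=1}^J\E^\ast(u^{(j)})+o(1).\label{energies}
\end{gather}
The case $J=0$ is that of strong convergence.
\end{theorem}

Two methods have been used for results of this kind. Struwe's method locates a
bubble with a concentration function, cuts it off and subtracts it. One then
has to show that the difference is again a Palais-Smale sequence, so that the
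process can be repeated. This has been carried out for $s=2$
in~\cite{HR01,GGS03}, for integer $s$ in~\cite{Maz17}, and for the fractional
$p$-Laplacian with $0<s<1$ in~\cite{BSY18}.

The method of~\cite{PP15} covers all $s$ at once, and has since been used in
other geometries~\cite{PPT23,DY26}. It starts from G\'erard's profile
decomposition~\cite{Ger98}, identifies the profiles, and treats the remainder
by repeated use of the Brezis-Lieb lemma~\cite{BL83}. Here the main difficulty
lies in the profile decomposition. The proofs of that theorem
in~\cite{Ger98,PP14} combine the extraction of countably many profiles with a
refined Sobolev inequality in Besov or Morrey spaces (see also~\cite{GMO97}).

We replace this machinery by the following lemma, proved in
Section~\ref{sec_point}.

\begin{lemma}\label{point}
Let $v_n\tow0$ in $\Hs(\R^N)$, with $\inf_n\|v_n\|_{L^{2^\ast}(\Om)}>0$. Then
there are points $x_n\in\Om$ and positive numbers $\eta_n\to0$ such that no
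subsequence of $\{T_{x_n,\eta_n}^{-1}v_n\}$ converges weakly to zero in
$\Hs(\R^N)$.
\end{lemma}

The idea is clearest for $s<1$. In that case $\|v\|^2_{\Hs}$ is a multiple of
the integral of the density
\[
G[v](x)=\int_{\R^N}\frac{|v(x)-v(x+h)|^2}{|h|^{N+2s}}\dhh .
\]
Comparing integrals, we find a point $x_n\in\Om$ at which
$G[v_n]<K|v_n|^{2^\ast}$, with $K$ independent of $n$. Rescale around $x_n$ so
that the new function $w_n$ has $|w_n(0)|=1$. Then $G[w_n](0)<K$. If $w_n$
tended to zero almost everywhere, Fatou's lemma would make $|h|^{-N-2s}$
integrable, which it is not. For larger $s$ we only have to use differences of
higher order.

Given the lemma, Theorem~\ref{main} is proved as follows. Blow-up limits of
$\{u_n\}$ solve~\eqref{pb0}, so their norms are bounded below, and we can fix a
largest family of them satisfying~\eqref{sep}. By Lemma~\ref{point}, the
remainder tends to zero in $L^{2^\ast}(\Om)$. Testing the equation with the
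remainder gives convergence in $\Hs$. Finally, \eqref{energies} follows
from~\eqref{norms}, because the energy is asymptotically quadratic along
Palais-Smale sequences. Thus we never need to split the nonlinear term, or to
show that a remainder is a Palais-Smale sequence.

Several ingredients come from earlier work. The conclusion of
Lemma~\ref{point} is a form of the known cocompactness of the Sobolev
embedding; see~\cite{Sol95,Ger98,PP14} and the survey of proofs
in~\cite{Tin16}. We have not seen the above proof elsewhere. Its closest
relatives are Brezis's unpublished proof of the fractional Sobolev inequality
and Van Schaftingen's proof of its Morrey refinement~\cite{VS14}, which rest on
pointwise bounds for a function in terms of such a density. Finding a good
centre by comparing two integrals goes back at least to Lieb~\cite{Lie83}.
Normalizing the value at one point is the classical blow-up device of Gidas and
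Spruck~\cite{GS81}. Steps~1 and~2 below follow~\cite{PP15}, and the
orthogonality arguments in Steps~3 and~4 are a finite version of those used in
profile decompositions~\cite{Ger98,TF07}.

\section{Proof of the Global Compactness theorem}

From now on we write $p=2^\ast$, $p'=p/(p-1)$, $f(t)=|t|^{p-2}t$ and
$H=\Hs(\R^N)$. The scalar product and the norm of $H$ are $(\cdot,\cdot)$ and
$\|\cdot\|$. Integrals with no domain indicated are over $\R^N$.

We take for granted only the Sobolev and Rellich theorems (see, e.g.,
\cite[Chapter~1]{BCD11}): there is $S^\ast=S^\ast(N,s)$ such that
$\|v\|^p_{L^p}\leq S^\ast\|v\|^p$ on $H$, and $v_n\tow v$ in $H$ implies
$v_n\to v$ in $L^2_{\rm loc}$. By the first, elements of $\Hs(A)$ vanish a.e.\
outside $A$. By the second, every subsequence of $\{v_n\}$ has a further
subsequence converging a.e.\ to $v$. As $\{f(v_n)\}$ is bounded in $L^{p'}$,
it follows that
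\begin{equation}\label{fweak}
v_n\tow v\ \text{ in }H\quad\Longrightarrow\quad
f(v_n)\tow f(v)\ \text{ in }L^{p'}(\R^N).
\end{equation}

The maps~\eqref{scaling} form a group of unitary operators on $H$, with
\[
T_{x,\eta}^{-1}\,T_{x',\eta'}=T_{(x'-x)/\eta,\ \eta'/\eta},
\]
and $T_{x,\eta}\phi$ depends continuously on $(x,\eta)$ for each $\phi\in H$.
We say that $T_n=T_{x_n,\eta_n}$ \emph{diverges} if
$|\log\eta_n|+|x_n|\to\infty$. This holds for $T_n$ if and only if it holds for
$T_n^{-1}$. Two sequences $T_n$, $T_n'$ are \emph{separated} if $T_n^{-1}T_n'$
diverges; this is the condition in~\eqref{sep}. We have
\begin{equation}\label{div}
T_n\ \text{ diverges}\quad\Longrightarrow\quad
T_n\phi\tow0\ \text{ in }H\ \text{ for all }\phi\in H.
\end{equation}
Indeed, by density we may take $\phi\in C^\infty_0(\R^N)$. Along a subsequence,
either $\eta_n\to0$ and $\|T_n\phi\|_{L^2}\to0$, or $\eta_n\to\infty$ and
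$\|T_n\phi\|_{L^\infty}\to0$, or the supports of $T_n\phi$ leave every compact
set. So zero is the only weak cluster point of the bounded sequence
$\{T_n\phi\}$.

\subsection{Proof of Lemma~\ref{point}}\label{sec_point}
Fix an integer $m>s$. For a Borel function $v:\R^N\to\R$, set
\[
\Delta^m_hv(x)=\sum_{k=0}^m(-1)^k\binom mk v(x+kh),\qquad
G[v](x)=\int\frac{|\Delta^m_hv(x)|^2}{|h|^{N+2s}}\dhh .
\]
The operator $\Delta^m_h$ has symbol $(1-e^{ih\cdot\xi})^m$, whose modulus is
at most $C_h|\xi|^s$. Hence it maps $H$ into $L^2$. By the theorems of
Plancherel and Tonelli,
\begin{equation}\label{density}
\int G[v]\dx=\kappa\|v\|^2\quad\text{for }v\in H,\qquad
\kappa=\int\frac{|1-e^{ih_1}|^{2m}}{|h|^{N+2s}}\dhh<\infty .
\end{equation}

Choose an everywhere finite Borel representative of each $v_n$. The numbers
$\varepsilon_n=\int_\Om v_n^2\dx$ are positive, and tend to zero by Rellich's
theorem. By~\eqref{density} and the assumptions, there is a constant $K$ such
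that, for all $n$,
\[
\int_\Om\Big(G[v_n]+\frac{v_n^2}{\varepsilon_n}\Big)\dx
\ \leq\ \kappa\|v_n\|^2+1\ <\ K\int_\Om|v_n|^p\dx .
\]
So there is a point $x_n\in\Om$ with
\[
G[v_n](x_n)+\frac{v_n(x_n)^2}{\varepsilon_n}<K|v_n(x_n)|^p .
\]
In particular $v_n(x_n)\neq0$ and
$|v_n(x_n)|^{p-2}>1/(K\varepsilon_n)\to\infty$. Put
\[
\eta_n=|v_n(x_n)|^{-p/N}\to0,\qquad
w_n(y)=T^{-1}_{x_n,\eta_n}v_n(y)=\eta_n^{N/p}\,v_n(x_n+\eta_ny).
\]
Since $2N/p+2s=N$, a change of variables gives
\[
|w_n(0)|=1,\qquad G[w_n](0)=\eta_n^N\,G[v_n](x_n)<K .
\]
Suppose that a subsequence of $\{w_n\}$ converges weakly to zero. Along a
further subsequence $w_n\to0$ a.e., so for a.e.\ $h$ we have $w_n(kh)\to0$ for
$k=1,\dots,m$. Hence $|\Delta^m_hw_n(0)|\to1$ for a.e.\ $h$, and Fatou's lemma
yields
\[
+\infty=\int\frac{{\rm d}h}{|h|^{N+2s}}\leq\liminf_{n\to\infty}G[w_n](0)\leq K,
\]
a contradiction.\qed

\subsection{Functions supported in a half-space}
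The next fact is standard. We include it because the same differences give a
quick proof.

\begin{lemma}\label{half}
Let $\Pi=\{y:a+b\cdot y>0\}$, with $a\in\R$ and $b\in\R^N\setminus\{0\}$. If
$U\in H$ vanishes a.e.\ outside $\Pi$, then $U\in\Hs(\Pi)$.
\end{lemma}

\begin{proof}
For $R>0$, the function $U_R=\Delta^m_{-Rb}U$ lies in $H\cap L^2$ and vanishes
a.e.\ outside $\Pi$. Convolve it with mollifiers compactly supported in
$\{b\cdot y>0\}$. This approximates $U_R$ in $H$ by smooth functions $V\in
W^{m,2}(\R^N)$ supported in $\Pi$. If $\chi\in C^\infty_0(\R^N)$ equals $1$ near
the origin, then $\chi(\cdot/L)V\in C^\infty_0(\Pi)$ tends to $V$ as
$L\to\infty$ in $W^{m,2}$, and hence in $H$. Thus $U_R\in\Hs(\Pi)$.
By~\eqref{div}, $U_R\tow U$ as $R\to\infty$, and $\Hs(\Pi)$ is weakly closed.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
There are five steps.

\step{1}{Boundedness and the weak limit.}
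Since $\frac12-\frac1p=\frac sN$, the assumptions give
\[
\frac sN\|u_n\|^p_{L^p}=\E(u_n)-\frac12\langle d\E(u_n),u_n\rangle
\leq C(1+\|u_n\|).
\]
As $t^2\leq1+|t|^p$ and $\Om$ is bounded, the inequality $\E(u_n)\leq c$ then
gives $\|u_n\|^2\leq C(1+\|u_n\|^p_{L^p})\leq C(1+\|u_n\|)$. So $\{u_n\}$ is
bounded. We pass to a subsequence with $u_n\tow u^{(0)}$ in $\Hs(\Om)$. Then
$u_n\to u^{(0)}$ in $L^2(\Om)$, and $u^{(0)}$ solves~\eqref{pb} by~\eqref{ps}
and~\eqref{fweak}.

We extend $d\E(u_n)$ to the whole of $H$ by
\[
\ell_n(\phi)=(u_n,\phi)-\int_\Om\big(\lambda u_n+f(u_n)\big)\phi\dx,
\qquad\phi\in H.
\]
The functions $\lambda u_n+f(u_n)$ are bounded in $L^{p'}(\Om)$, so the
functionals $\ell_n$ are bounded in $H'$.

\step{2}{Every bubble solves~\eqref{pb0}.}
By a \emph{bubble} of $\{u_n\}$, or of a subsequence, we mean a pair $(T_n,U)$
such that
\[
T_n=T_{x_n,\eta_n},\qquad x_n\in\Om,\qquad\eta_n\to0,\qquad
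v_n:=T_n^{-1}u_n\tow U\neq0\ \text{ in }H.
\]
For $\phi\in C^\infty_0(\R^N)$, scaling gives
\[
\ell_n(T_n\phi)=(v_n,\phi)-\int f(v_n)\phi\dx
-\lambda\eta_n^{2s}\int v_n\phi\dx .
\]
By~\eqref{fweak}, and then by density,
\begin{equation}\label{limit}
\ell_n(T_n\phi)\to(U,\phi)-\int f(U)\phi\dx\qquad\text{for all }\phi\in H.
\end{equation}

Write $\Om=\{\rho>0\}$, where $\rho\in C^1(\R^N)$ and $\nabla\rho\neq0$ on
$\partial\Om$. Along a subsequence, used in this paragraph only, $x_n\to\bar x$
and $\rho(x_n)/\eta_n\to a\in[0,+\infty]$. With $b=\nabla\rho(\bar x)$, we get
\begin{equation}\label{flat}
\eta_n^{-1}\rho(x_n+\eta_ny)\to a+b\cdot y\qquad\text{locally uniformly in }y.
\end{equation}
Let $\Om_0=\{y:a+b\cdot y>0\}$. If $a=+\infty$, this is $\R^N$. Otherwise
$\bar x\in\partial\Om$, so $b\neq0$ and $\Om_0$ is a half-space.
By~\eqref{flat}, $v_n$ eventually vanishes a.e.\ on each compact subset of
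$\{a+b\cdot y<0\}$. Hence $U=0$ a.e.\ outside $\Om_0$, and $U\in\Hs(\Om_0)$ by
Lemma~\ref{half}. If $\phi\in C^\infty_0(\Om_0)$, then~\eqref{flat} also gives
$T_n\phi\in C^\infty_0(\Om)$ for large $n$, so the limit in~\eqref{limit} is
zero by~\eqref{ps}. Therefore $U$ solves~\eqref{pb0}.

Testing~\eqref{pb0} with $U$ gives $\|U\|^2=\|U\|^p_{L^p}\leq S^\ast\|U\|^p$.
From this and~\eqref{limit},
\begin{equation}\label{gap}
\|U\|\geq\delta:=(S^\ast)^{-1/(p-2)}\qquad\text{and}\qquad\ell_n(T_nU)\to0 .
\end{equation}

\step{3}{There is a largest family of separated bubbles.}
Consider any subsequence of $\{u_n\}$ having $J\geq0$ pairwise separated
bubbles $(T^{(j)}_n,u^{(j)})$, $1\leq j\leq J$. Let $T^{(0)}_n$ be the identity.
It is separated from the other $T_n^{(j)}$, since their scales tend to zero.
Set
\[
r_n=u_n-\sum_{j=0}^JT^{(j)}_nu^{(j)} .
\]
By~\eqref{div},
\begin{equation}\label{rweak}
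\big(T^{(j)}_n\big)^{-1}r_n\tow0\quad\text{in }H,\qquad 0\leq j\leq J.
\end{equation}
By~\eqref{div} and~\eqref{rweak}, the scalar product of any two of the $J+2$
vectors $r_n$, $T^{(0)}_nu^{(0)},\dots,T^{(J)}_nu^{(J)}$ tends to zero. Hence
\begin{equation}\label{pyth}
(u_n,r_n)=\|r_n\|^2+o(1),\qquad
\|u_n\|^2=\sum_{j=0}^J\|u^{(j)}\|^2+\|r_n\|^2+o(1).
\end{equation}
With~\eqref{gap}, this gives $J\delta^2\leq\sup_n\|u_n\|^2$. We may therefore
fix a subsequence and a family for which $J$ is as large as possible. Writing
$T^{(j)}_n=T_{x^{(j)}_n,\lambda^{(j)}_n}$, we have~\eqref{weak}
and~\eqref{sep}.

\step{4}{The remainder $r_n$ tends to zero in $L^p(\Om)$.}
Suppose not. Since $r_n\tow0$ by~\eqref{rweak}, Lemma~\ref{point} applies to a
subsequence. Along a further subsequence, we obtain $T_n=T_{x_n,\eta_n}$ with
$x_n\in\Om$, $\eta_n\to0$ and $T_n^{-1}r_n\tow U\neq0$.

We claim that $S_n=(T^{(j)}_n)^{-1}T_n$ diverges for each $0\leq j\leq J$.
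Otherwise its parameters converge in $\R^N\times(0,\infty)$ along a
subsequence. Then $S_nU$ converges strongly, and~\eqref{rweak} gives the
contradiction
\[
\|U\|^2=\lim_n\,(T_n^{-1}r_n,U)
=\lim_n\big((T^{(j)}_n)^{-1}r_n,\,S_nU\big)=0 .
\]
So $T_n$ is separated from every $T^{(j)}_n$. By~\eqref{div},
$T_n^{-1}(u_n-r_n)\tow0$, that is, $T_n^{-1}u_n\tow U$. Thus the bubble
$(T_n,U)$ can be added to the family, against the maximality of $J$.

\step{5}{Strong convergence and the energy identity.}
We have $\ell_n(u_n)\to0$ and $\ell_n(u^{(0)})\to0$ by~\eqref{ps}, and
$\ell_n(T^{(j)}_nu^{(j)})\to0$ for $j\geq1$ by~\eqref{gap}. By linearity,
$\ell_n(r_n)\to0$. Therefore, by~\eqref{pyth}, H\"older's inequality and
Step~4,
\[
\|r_n\|^2=\ell_n(r_n)+\int_\Om\big(\lambda u_n+f(u_n)\big)r_n\dx+o(1)
\leq C\|r_n\|_{L^p(\Om)}+o(1)\to0 .
\]
This is~\eqref{dec}, and~\eqref{norms} now follows from~\eqref{pyth}. Finally,
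for $u\in\Hs(\Om)$,
\[
\E(u)-\frac1p\langle d\E(u),u\rangle
=\frac sN\big(\|u\|^2-\lambda\|u\|^2_{L^2}\big),
\]
and $\E^\ast$ satisfies the same identity with $\lambda=0$. Using~\eqref{ps},
\eqref{norms} and the convergence $u_n\to u^{(0)}$ in $L^2$, we conclude that
\begin{align*}
\E(u_n)&=\frac sN\big(\|u^{(0)}\|^2-\lambda\|u^{(0)}\|^2_{L^2}\big)
+\frac sN\sum_{j=1}^J\|u^{(j)}\|^2+o(1)\\
&=\E(u^{(0)})+\sum_{j=1}^J\E^\ast(u^{(j)})+o(1),
\end{align*}
which is~\eqref{energies}.\qed

\end{document}
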